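\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\eqn}[1]{(\ref{#1})}
\newcommand{\mev}{\mbox{\rm MeV}}
\newcommand{\gev}{\mbox{\rm GeV}}
\newcommand{\MSb}{\overline{\rm MS}}
\newcommand{\qq}{\langle\bar qq\rangle}
\newcommand{\sbs}{\langle\bar ss\rangle}

\begin{document}

\title{The renormalon of the massive quark condensate and bounds on the chiral
corrections to the Gell-Mann-Oakes-Renner relation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $\MSb$ condensate of a quark of mass $m$ has a renormalon ambiguity of
order $m\Lambda^2$. Its form is derived in full QCD, and its normalisation is
obtained from the five-loop pseudoscalar correlator and checked against the
vector correlator. It amounts to $0.24$ in the ratio $\sbs/\qq$, more than the
errors of the best existing determinations. Once it is removed by a
principal-value prescription, spectral positivity bounds the chiral corrections
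to the Gell-Mann-Oakes-Renner relations from above, and a ceiling on the
low-energy continuum bounds them from below. The results are
$\delta_\pi=0.024\pm0.004$, $\delta_K=0.31\pm0.03$, $\sbs/\qq=0.91\pm0.09$ and
$H_2^r(M_\rho)=(-1.6\pm0.7)\cdot10^{-3}$.
\end{abstract}

\maketitle

\section{Introduction}

The quark condensate links QCD sum rules \cite{svz} to chiral perturbation
theory ($\chi$PT) \cite{gl}. At physical quark masses it is usually expressed
through the Gell-Mann-Oakes-Renner (GMOR) relations \cite{gmor},
\begin{equation}
\label{gmor}
4\hat m\qq=-2f_\pi^2M_\pi^2(1-\delta_\pi)\,,\qquad
(m_s+\hat m)\,[\sbs+\qq]=-2f_K^2M_K^2(1-\delta_K)\,,
\end{equation}
where $\hat m$ and $\qq$ are averaged over up and down quarks. Jamin
\cite{jam} identified these condensates with the non-normal-ordered $\MSb$
ones. From $r\equiv\sbs/\qq=0.8(3)$ he obtained the low-energy constant
$H_2^r(M_\rho)=-3.4(1.5)\cdot10^{-3}$, and from it $\delta_\pi=0.047(17)$ and
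$\delta_K=0.61(22)$.

Later determinations have smaller errors, but they disagree. Five-loop
finite-energy sum rules gave $\delta_K=0.34(5)$ in ref.~\cite{dns}, and
$\delta_\pi=0.062(16)$, $\delta_K=0.55(5)$, $H_2^r=-4.7(6)\cdot10^{-3}$ in
refs.~\cite{bor}. Heavy-baryon sum rules yield $r=0.74(3)$ \cite{ann}. Lattice
QCD yields $r=1.08(16)$ \cite{hpqcd}, and a similar value from heavy-light
correlators \cite{dav}. Most of these results are compared in ref.~\cite{hhs}.

Before the errors can be reduced further, the definition of the condensate has
to be completed. In the large-$N_f$ limit, the scalar Adler function has a
renormalon at $u=1$ which is connected with the correlator at zero momentum
\cite{bkm,jm}. Ref.~\cite{jm} concluded that this function should be avoided.
For the condensate there is no such option, because the correlator at zero
momentum is the quantity to be determined. In sections two and three, the
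renormalon is worked out in full QCD and a definition free of it is given. To
our knowledge, its normalisation has not been computed before, and none of the
above determinations specifies how it is treated.

In section four, $\delta_\pi$ and $\delta_K$ are bounded from both sides. The
upper bounds need no information on excited pseudoscalar states. Section five
translates the bounds into values of the condensates and of $H_2^r$, and tests
them against lattice data. Throughout, we work in three-flavour QCD and assume
the standard operator product expansion (OPE).

\section{The pseudoscalar correlator}

Let $\Psi(p^2)$ be the two-point function of the divergence of the axial current
with flavours $i\neq j$, and let $m_+=m_i+m_j$. Its spectral function consists
of the pion or kaon pole and a continuum,
\begin{equation}
\rho(s)=2f_P^2M_P^4\,\delta(s-M_P^2)+\rho_c(s)\,,\qquad\rho_c\geq0\,.
\end{equation}
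The chiral Ward identity \cite{bro,jam} and eq.~\eqn{gmor} give
\begin{equation}
\label{ward}
\Psi(0)=-m_+\langle\bar q_iq_i+\bar q_jq_j\rangle=2f_P^2M_P^2(1-\delta_P)\,.
\end{equation}
By the twice-subtracted dispersion relation, $[\Psi(0)-\Psi(-Q^2)]/Q^2$ equals
$\int ds\,\rho/[s(s+Q^2)]$ up to a subtraction constant. The usual Laplace
transformation \cite{svz} removes this constant and leads to
\begin{equation}
\label{sr}
F(\tau)\equiv\int_0^\infty\frac{ds}{s}\,\rho(s)\,e^{-s\tau}
=\Psi(0)+P(\tau)+F_{\rm pow}(\tau)\,.
\end{equation}
Here $P$ is the perturbative term of order $m_+^2$, and $F_{\rm pow}$ collects
the higher mass corrections and the non-perturbative terms.

The derivative of $P$ is known to five loops \cite{bck,ck}. With
$a=\alpha_s/\pi$, and mass and coupling taken at $\mu^2=1/\tau$,
\begin{equation}
\label{five}
-\tau\frac{dP}{d\tau}=\frac{3}{8\pi^2}\frac{m_+^2(\mu)}{\tau}
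\left[1+4.8211\,a+21.976\,a^2+53.14\,a^3-31.6\,a^4+\ldots\right].
\end{equation}
To integrate this equation, we use the coupling $\hat a=4/(9t)$ of
refs.~\cite{byz}, defined by
\begin{equation}
\label{t}
\mu^2=\Lambda^2e^t\,t^{-b}\,,\qquad b=64/81\,,
\end{equation}
where $\Lambda$ is the $\MSb$ parameter. In terms of $\hat a$ and an invariant
mass $\tilde m$, the five-loop renormalisation group functions (collected in
ref.~\cite{jm}) give
\begin{align}
a&=\hat a\,(1+1.3106\,\hat a^2+7.686\,\hat a^3+15.22\,\hat a^4)\,,\\
\label{mass}
m^2(\mu)&=\tilde m^2\,t^{-8/9}
(1+1.7901\,\hat a+4.709\,\hat a^2+17.62\,\hat a^3+77.0\,\hat a^4)\,.
\end{align}
The product of the series in eqs.~\eqn{five} and \eqn{mass} is then
$1+6.6112\,\hat a+35.316\,\hat a^2+139.12\,\hat a^3+435.0\,\hat a^4$.
Multiplying by $-d\ln\tau/dt=1-b/t$, one finds
\begin{equation}
\label{ode}
\frac{dP}{dt}=C\,e^t\,t^{-\sigma}\sum_{k\geq0}\frac{s_k}{t^k}\,,\qquad
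C=\frac{3}{8\pi^2}\,\tilde m_+^2\Lambda^2\,,\qquad
\sigma=b+\frac89=\frac{136}{81}\,,
\end{equation}
with
\begin{equation}
s_0,\ldots,s_4=1,\quad2.1482,\quad4.6543,\quad6.702,\quad7.32\,.
\end{equation}

The numerical inputs follow the three-flavour lattice averages \cite{flag}:
$\Lambda=338(10)\,\mev$, $m_s=92.4(1.0)\,\mev$, $R=m_s/\hat m=27.42(12)$,
$\sqrt2f_\pi=130.2(8)\,\mev$ and $\sqrt2f_K=155.7(7)\,\mev$, with an error of
$0.4\%$ on $f_K/f_\pi$. In the isospin limit we take $M_\pi=135.0\,\mev$ and
$M_K=494.6\,\mev$. Unless a scale is indicated, masses and condensates refer to
$2\,\gev$. There $t=4.794$ and $\tilde m^2=3.285\,m^2$.

\section{The quark condensate at non-zero mass}

Inserting $P=Ce^tt^{-\sigma}\sum_np_nt^{-n}$ into eq.~\eqn{ode} gives
$p_0=s_0$ and $p_n=(\sigma+n-1)\,p_{n-1}+s_n$. The solution is
\begin{equation}
\label{pn}
p_n=\Gamma(\sigma+n)\,N_n\,,\qquad
N_n=\sum_{k=0}^n\frac{s_k}{\Gamma(\sigma+k)}\,.
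\end{equation}
Since $t^{-\nu}\Gamma(\nu)=\int_0^\infty du\,e^{-ut}u^{\nu-1}$, the Borel
representation of $P$ is, to all orders,
\begin{equation}
\label{borel}
P=C\,e^t\int_0^\infty du\,e^{-ut}\,u^{\sigma-1}\,\frac{S(u)}{1-u}\,,\qquad
S(u)=\sum_k\frac{s_k\,u^k}{\Gamma(\sigma+k)}\,.
\end{equation}

The function $S$ is the Borel transform for $dF/d\tau$, from which $\Psi(0)$ has
dropped out. At order $m_+^2$, the first operator in the OPE of $dF/d\tau$ has
dimension four. By the standard correspondence between operators and infrared
renormalons \cite{ben}, $S$ is therefore regular for $0\leq u<2$. The only
singularity of eq.~\eqn{borel} in $0<u<2$ is thus a simple pole at $u=1$.
Passing above or below it produces the imaginary part $\pm\pi CN$, where
$N=S(1)$. This term is independent of $\tau$. As $F$ is unambiguous, it must be
cancelled in eq.~\eqn{sr} by $\Psi(0)$.

The normalisation $N$ is estimated from the partial sums $N_n$, as has been done
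for the pole mass \cite{norm}:
\begin{equation}
\label{N}
N_0,\ldots,N_4=1.105,\quad2.519,\quad3.663,\quad4.110,\quad4.215\,,
\qquad N=4.21\pm0.10\,.
\end{equation}
The error is the last increment.\footnote{The ultraviolet renormalon at $u=-1$
lies at the same distance from the origin. The alternating signs it would
produce are not visible in the known orders.}

If the ambiguity belongs to the condensate, the same $N$ must appear in any
other correlator containing it. (A similar argument for the gluon condensate is
used in ref.~\cite{lee}.) An independent test is provided by the $ud-us$
difference of the $V+A$, $J=0+1$ correlators which enters $\tau$ decays. For
$\hat m=0$, its terms of dimension two and four are \cite{bck2,hlmz}
\begin{equation}
\frac{Q^4}{2}\,\Delta\Pi=\frac{3m_s^2(Q)\,Q^2}{4\pi^2}
\Big(1+\tfrac73a+19.93\,a^2+208.75\,a^3\Big)
-m_s\sbs\Big(1-a-\tfrac{13}{3}a^2\Big).
\end{equation}
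After division by the last bracket, the condensate appears just as in
eq.~\eqn{sr}. The perturbative term becomes $Ce^tt^{-\sigma}\sum_np_n't^{-n}$
with $p_n'=2,\ 4.554,\ 15.12,\ 59.3$, so that
\begin{equation}
\label{NV}
p_n'/\Gamma(\sigma+n)=2.21,\quad3.00,\quad3.72,\quad3.96\,.
\end{equation}
In the last entry the $a^3$ coefficient of the condensate has been set to zero.
A coefficient of $\pm20$ would change the entry by $\mp0.23$. The sequence
approaches the value \eqn{N} in sign and size, although it derives from a
different multi-loop calculation. The same renormalon thus accounts for the
well-known poor convergence of this series.

The scalar correlator has the same $P$, with $m_i-m_j$ in place of $m_+$, and
its value at zero momentum contains the difference of the two condensates.
Combining both channels, a change of prescription $P\to P+c\,CN$ implies
\begin{equation}
\label{amb}
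\langle\bar q_iq_i\rangle\to\langle\bar q_iq_i\rangle+c\,m_i\,\Delta\,,\qquad
\Delta=\frac{3N}{8\pi^2}\,\frac{\tilde m^2}{m^2}\,\Lambda^2
=(0.060\pm0.003)\,\gev^2\,.
\end{equation}
The conventional measure of the ambiguity, the imaginary part divided by $\pi$,
corresponds to $|c|=1$. With eq.~\eqn{gmor},
\begin{equation}
\label{shift}
\delta_\pi\to\delta_\pi+0.0088\,c\,,\qquad
\delta_K\to\delta_K+0.093\,c\,,\qquad r\to r-0.24\,c\,.
\end{equation}
The condensate in the chiral limit is unaffected, as is the combination
$\qq-\sbs/R$.

Eq.~\eqn{amb} also identifies how $H_2^r$ depends on short distances. The
$\MSb$ scale dependence of $\Psi(0)$, to which this was attributed in
ref.~\cite{jam}, is quartic in the quark masses \cite{sc}. It is therefore of
chiral order $p^8$ and cannot reside in $H_2^r$. The renormalon changes
$\Psi(0)$ at second order in the masses, which is the order of $H_2^r$.

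From now on, {\em the condensates are defined by eqs.~\eqn{ward} and \eqn{sr}
with the principal value of the integral \eqn{borel}}. Singularities at
$u\geq2$ play no role in this definition, because their contributions vanish as
$\tau\to0$. Analogous prescriptions are in use for heavy-quark masses
\cite{pv}, and the renormalon of the gluon condensate has been subtracted in a
related way \cite{bt}. Eq.~\eqn{shift} converts the results to any other
prescription.

The principal value can be evaluated in closed form. With $A=Ce^tt^{-\sigma}$,
\begin{equation}
\label{pv}
P=A\sum_k\frac{s_k\,j_k}{t^k}\,,\qquad
j_k=\frac{t^{\sigma+k}}{\Gamma(\sigma+k)}\;{\rm PV}\!\int_0^\infty du\,
\frac{e^{-ut}u^{\sigma+k-1}}{1-u}\,.
\end{equation}
The identity $u/(1-u)=1/(1-u)-1$ and the series of the incomplete gamma function
give
\begin{equation}
j_{k+1}=\frac{t\,(j_k-1)}{\sigma+k}\,,\qquad
j_0=te^{-t}\sum_{n\geq0}\frac{t^n}{n!\,(n+1-\sigma)}
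+e^{-t}t^\sigma\,\frac{\pi\cot\pi\sigma}{\Gamma(\sigma)}\,.
\end{equation}
We choose $t=4$, that is $1/\tau_0=2.086\,\gev^2$. This lies in the range where
the OPE of this channel is considered reliable \cite{mk,ck}. Then
$A=0.07593\,\gev^2\,m_+^2$ and
$j_0,\ldots,j_4=1.6964,\ 1.6592,\ 0.9842,\ -0.0172,\ -0.8696$. The resummed and
the fixed-order expansions read
\begin{align}
\label{res}
P/A&=1.696+0.891+0.286-0.002-0.025=2.847\,,\\
\label{fo}
\textstyle\sum_np_nt^{-n}&=1+0.957+0.932+0.962+1.154+\ldots
\end{align}
The five-loop term is reduced from $1.154$ to $0.025$.

\section{Chiral corrections to the GMOR relations}

Let $w(x)=\sum_kw_kx^k$ be a polynomial with $w_0=1$, and put $x=s\tau_0$ and
$x_P=M_P^2\tau_0$. We define
\begin{equation}
\phi_k=\frac{\tau^k}{A}\Big(-\frac{d}{d\tau}\Big)^k(P+F_{\rm pow})
\Big|_{\tau_0},\qquad\Phi[w]=\sum_kw_k\phi_k\,,\qquad
E[w]=\frac1A\int\frac{ds}{s}\,\rho_c(s)\,w(x)\,e^{-x}.
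\end{equation}
Each derivative of eq.~\eqn{sr} brings down a factor $-s$. Hence
$\int ds\,\rho\,we^{-x}/s=\Psi(0)+A\Phi[w]$. Separating the pole and using
eq.~\eqn{ward}, one obtains
\begin{equation}
\label{master}
\delta_P=1-w(x_P)\,e^{-x_P}+\kappa_P\big(\Phi[w]-E[w]\big)\,,\qquad
\kappa_P=\frac{A}{2f_P^2M_P^2}\,.
\end{equation}
Numerically, $x_\pi=0.008737$, $x_K=0.11727$, $\kappa_\pi=0.01116$ and
$\kappa_K=0.1174$.

Polynomial weights have been used before to suppress the resonances
\cite{dns,bor}, and positivity to bound the quark masses \cite{lrt,mk}. Now that
the masses are known, positivity can be turned into a bound on $\delta_P$. As in
the classical Markov--Stieltjes inequalities, we choose weights of definite
sign,
\begin{equation}
w_+=(1-2x/3)^2(1-x/5)^2\,,\qquad w_-=(1-x)(1-x/3)^2\,.
\end{equation}
Since $w_+\geq0$, one has $E[w_+]\geq0$ for every spectral function. Dropping
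this term in eq.~\eqn{master} gives an upper bound.

Since $w_-\leq0$ for $x\geq1$, only the region between the threshold $x_0$ and
$x=1$ can make $E[w_-]$ positive. The thresholds $9M_\pi^2$ and
$(M_K+2M_\pi)^2$ correspond to $x_0=0.079$ and $0.280$. For this region we make
our only assumption on the continuum, namely the ceiling
\begin{equation}
\label{ceil}
\rho_c(s)\leq h\,\frac{x-x_0}{1-x_0}\,\frac{3}{8\pi^2}\,m_+^2\,s
\qquad(x_0\leq x\leq1)\,.
\end{equation}
Integration yields $E[w_-]\leq0.0616\,h$ for the pion and
$E[w_-]\leq0.0306\,h$ for the kaon, and thus lower bounds.

We take $h=6$, so that the continuum may rise to six times the free-quark
result. This is the height reached at $x=1$, close to the $K(1460)$ peak, by the
resonance model of refs.~\cite{mk,ck}. That model saturates the sum rule for
$m_s\approx105\,\mev$, so it should overestimate the continuum at today's
smaller mass. The same $h$ is used for the pion. A determination of
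$\delta_\pi$ that avoids the pion ceiling is given in the next section.

\begin{table}[t]
\caption{\label{tab}Contributions to $\phi_k$ and $\Phi[w_\pm]$, with their
relative errors. For the kaon, the last row is multiplied by $0.6$. For the
pion, the $m_s^2$ row is absent, and the quark-condensate and dimension-six rows
are multiplied by $0.07$ and $0.75$.}
\begin{ruledtabular}
\begin{tabular}{lrrrrrrrr}
 & $\phi_0$ & $\phi_1$ & $\phi_2$ & $\phi_3$ & $\phi_4$ & $\Phi[w_+]$ &
 $\Phi[w_-]$ & error\\ \hline
$P$ & 2.8471 & 2.4440 & 3.4231 & 9.0863 & 33.254 & 0.586 & 0.427 & \\
\quad of which $s_4$ & $-0.0249$ & 0.0356 & 0.0143 & 0.043 & 0.125 &
 $-0.080$ & $-0.078$ & 100\%\\
$m_s^2$ correction & 0.029 & $-0.033$ & $-0.017$ & $-0.021$ & $-0.04$ &
 0.074 & 0.074 & 50\%\\
gluon condensate & $-0.0156$ & 0.0183 & $-0.0027$ & $-0.003$ & $-0.005$ &
 $-0.049$ & $-0.048$ & 100\%\\
quark condensates & $-0.0133$ & 0.0153 & $-0.0020$ & $-0.002$ & $-0.004$ &
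 $-0.041$ & $-0.040$ & 30\%\\
dimension six & $-0.0047$ & 0.0094 & $-0.0094$ & 0 & 0 &
 $-0.031$ & $-0.028$ & 100\%\\
instanton, $\eta=1$ & $-0.0065$ & 0.0348 & $-0.116$ & 0.071 & 0.84 &
 $-0.187$ & $-0.163$ & 100\%
\end{tabular}
\end{ruledtabular}
\end{table}

The $\phi_k$ are listed in table~\ref{tab}. The first row follows from
eqs.~\eqn{res} and \eqn{ode}, because
\begin{equation}
\tau^k\Big(-\frac{d}{d\tau}\Big)^k=\theta(\theta+1)\cdots(\theta+k-1)\,,\qquad
\theta=\frac{t}{t-b}\,\frac{d}{dt}\,.
\end{equation}
Evaluating eq.~\eqn{five} directly in the $\MSb$ coupling would give
$\phi_1=2.47$, within the error assigned to the last term.

The mass and condensate terms are obtained by integrating eqs.~(16) and (23) of
ref.~\cite{ck}, including their radiative corrections. They are taken at the
fixed scale $\mu^2=1/\tau_0$, where $a=0.114$ and $m^2(\mu)=1.239\,m^2$. In the
notation of that paper, we use $-\frac49I_G=0.012\,\gev^4$ for the gluon
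condensate, $m_s\qq=-2.06\cdot10^{-3}\,\gev^4$, $r=0.9$, and the
vacuum-saturation value $I_6=0.015\,\gev^6$ for the kaon.

Only the $m_s^2$ correction needs an integration constant, which we take at
lowest order. We insert the free spectral function
$3m_+^2(s-m_s^2)^2/(8\pi^2s)$ into eq.~\eqn{sr}, together with the free
condensate $\sbs=3m_s^3\,[1-\ln(m_s^2/\mu^2)]/(4\pi^2)$. This gives the term
$3m_+^2m_s^2\,(1+\gamma_E+\ln\mu^2\tau)/(4\pi^2)$ in $F_{\rm pow}$, where the
scale in the logarithm is that of the condensate, $2\,\gev$.

Effects beyond the OPE are estimated by the direct-instanton term
\begin{equation}
F_I=-\frac{3\eta}{4\pi^2}\,\frac{m_+^2(\mu)}{\tau}\,e^{-z}K_1(z)\,,\qquad
z=\frac{\rho_I^2}{2\tau}\,.
\end{equation}
Following ref.~\cite{mk}, $1/\rho_I=0.6\,\gev$, so that $z=2.9$, and $\eta=1$
for the pion and $0.6$ for the kaon. The whole term is counted as an
uncertainty.

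Summing the rows gives $\Phi[w_\pm]=0.324,\ 0.192$ for the pion and
$0.427,\ 0.287$ for the kaon. The pole terms $1-w_\pm(x_P)e^{-x_P}$ are
$0.02363,\ 0.02308$ and $0.2793,\ 0.2751$, respectively. Eq.~\eqn{master} then
yields
\begin{align}
\label{bpi}
0.0252-0.00069\,h\;&\leq\;\delta_\pi\;\leq\;0.0273\,,\\
\label{bK}
0.309-0.0036\,h\;&\leq\;\delta_K\;\leq\;0.329\,.
\end{align}

The errors of the short-distance input move both ends of each interval together.
For the kaon they are $0.013$ from the instanton, $0.012$ from $\Lambda$,
$0.009$ from the five-loop term and $0.008$ from the power corrections, or
$0.021$ in quadrature. For the pion they are $0.0021$, $0.0012$, $0.0009$ and
$0.0006$, or $0.0026$ in quadrature. The $\Lambda$ dependence is found at fixed
$t$, where $x_P\propto\Lambda^{-2}$ and $\kappa_P\propto\Lambda^{1.4}$. Quark
masses and decay constants contribute little, because the dominant pole term
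does not depend on them.

For $h=6$, the centres of the intervals are
\begin{equation}
\label{result}
\delta_\pi=0.0242\pm0.0031\pm0.0026\,,\qquad
\delta_K=0.308\pm0.021\pm0.021\,.
\end{equation}
The first error is half the allowed range, and the second is the short-distance
error. Doubling $h$ would lower each central value by less than its total error
and would leave the upper bounds unchanged.

The values of refs.~\cite{jam,bor} lie above the upper bounds, most
significantly $\delta_K=0.55(5)$. Eq.~\eqn{fo} shows how such values can arise.
If the principal value in $\phi_0$ is replaced by the fixed-order sum through
three, four or five loops, one finds
\begin{equation}
\label{drift}
\delta_K=0.31,\quad0.43,\quad0.56\,,\qquad
\delta_\pi=0.025,\quad0.035,\quad0.048\,.
\end{equation}
The earlier analyses used other weights and scales, so this does not reproduce
them in detail. It does show that the order of truncation alone can generate the
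spread between the five-loop results for $\delta_K$.

\section{The condensate ratio and the constant $H_2^r$}

The ratio of the two relations \eqn{gmor} is free of any chiral expansion:
\begin{equation}
1+r=\frac{4}{R+1}\,\frac{f_K^2M_K^2}{f_\pi^2M_\pi^2}\,
\frac{1-\delta_K}{1-\delta_\pi}=2.702(25)\,\frac{1-\delta_K}{1-\delta_\pi}\,.
\end{equation}
Combining the errors of eq.~\eqn{result} in quadrature, we obtain at $2\,\gev$
\begin{equation}
\label{r}
r=0.91\pm0.09\,,\qquad\qq=-(282\pm2\;\mev)^3\,,\qquad
\sbs=-(273\pm9\;\mev)^3\,.
\end{equation}
The baryon and lattice values of $r$ quoted in the introduction lie on either
side of this result. Each differs from it by about one unit of $c$ or less.

A test independent of the prescription is offered by
\begin{equation}
Y\equiv R\left[1+\frac{2\hat m\,(\qq-\sbs/R)}{f_\pi^2M_\pi^2}\right]
=R\,\delta_\pi+(1-\delta_\pi)\,r\,.
\end{equation}
Eqs.~\eqn{result} and \eqn{r} predict $Y=1.56\pm0.11$. The quadratic divergence
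of the lattice condensates cancels in $Y$, and the remaining $m_s^3$ terms are
negligible. It can therefore be read off from the unsubtracted entries of
table~II in ref.~\cite{hpqcd}. The three ensembles with nearly physical masses,
at lattice spacings of $0.15$, $0.12$ and $0.09$\,fm, give
\begin{equation}
Y=1.70(5),\quad1.66(3),\quad1.63(6)\,,
\end{equation}
where the tabulated errors have been treated as uncorrelated. The prediction
agrees with these values. Conversely, the finest lattice together with
$\delta_K$ gives $\delta_\pi=0.027(4)$, without any assumption on the pion
continuum.

At next-to-leading order in $\chi$PT,
$\delta_P=4M_P^2\,(2L_8^r-H_2^r)/f_\pi^2$ \cite{gl,jam}. The pion and the kaon
then give the mutually consistent values
\begin{equation}
2L_8^r-H_2^r=(2.8\pm0.5)\cdot10^{-3}\quad\mbox{and}\quad
(2.7\pm0.3)\cdot10^{-3}\,.
\end{equation}
Using the kaon value and $L_8^r(M_\rho)=0.55(15)\cdot10^{-3}$ \cite{l8}, we find
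\begin{equation}
\label{H2}
H_2^r(M_\rho)=(-1.6\pm0.4\pm0.6)\cdot10^{-3}\,.
\end{equation}
The second error estimates higher chiral orders by varying $f_\pi$ by
$10\,\mev$, as in ref.~\cite{jam}.

A change of prescription shifts $H_2^r$ by about $-c\cdot10^{-3}$ and leaves
$L_8^r$ fixed. The resonance-saturation relation $H_2^r=2L_8^r$ \cite{egpr} can
thus hold in at most one prescription, with $c\approx-3$. For the principal
value it fails.

\section{Conclusions}

Minimal subtraction does not by itself define the condensate of a massive quark.
A term $m\Delta$ with $\Delta=0.060(3)\,\gev^2$ remains to be fixed, and the
pseudoscalar and vector correlators agree on its size. The resulting ambiguities
in $\delta_K$, $\sbs/\qq$ and $H_2^r$ exceed the errors of the best earlier
determinations.

With the principal-value definition, we obtain $\delta_\pi=0.024(4)$ and
$\delta_K=0.31(3)$. The errors are four and seven times smaller than in
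ref.~\cite{jam}, and they are also below those of the five-loop analyses
\cite{dns,bor}. The ratio $\sbs/\qq=0.91(9)$ has a little over half the error of
the direct lattice result \cite{hpqcd}. The errors quoted for this ratio in
ref.~\cite{ann} and for $H_2^r$ in ref.~\cite{bor} are nominally smaller than
ours, but they do not include the larger ambiguity. When our condensates are
used in an OPE, the accompanying $m^2$ series must be summed with the same
prescription.

The upper bounds rest on positivity and on the short-distance expansion at
$1/\tau\approx2\,\gev^2$, whose errors are estimates of the usual kind. The
lower bounds require in addition the ceiling \eqn{ceil}. Both limitations could
be lifted by lattice data for the pseudoscalar correlator at intermediate
distances, since only $P$ has to be supplied by perturbation theory. A sharper
value of $H_2^r$ also calls for the matching to $\chi$PT at order $p^6$.

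\begin{thebibliography}{99}
\bibitem{svz} M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Nucl. Phys. B
 {\bf147}, 385 (1979).
\bibitem{gl} J.~Gasser and H.~Leutwyler, Nucl. Phys. B {\bf250}, 465 (1985).
\bibitem{gmor} M.~Gell-Mann, R.~J.~Oakes and B.~Renner, Phys. Rev. {\bf175},
 2195 (1968).
\bibitem{jam} M.~Jamin, Phys. Lett. B {\bf538}, 71 (2002), hep-ph/0201174.
\bibitem{dns} C.~A.~Dominguez, N.~F.~Nasrallah and K.~Schilcher, JHEP {\bf02},
 072 (2008).
\bibitem{bor} J.~Bordes, C.~A.~Dominguez, P.~Moodley, J.~Pe\~narrocha and
 K.~Schilcher, arXiv:1003.3358; arXiv:1208.1159.
\bibitem{ann} R.~M.~Albuquerque, S.~Narison and M.~Nielsen, Phys. Lett. B
 {\bf684}, 236 (2010).
\bibitem{hpqcd} C.~McNeile {\it et al.}, Phys. Rev. D {\bf87}, 034503 (2013),
 arXiv:1211.6577.
\bibitem{dav} C.~T.~H.~Davies {\it et al.}, arXiv:1811.04305.
\bibitem{hhs} D.~Harnett, J.~Ho and T.~G.~Steele, arXiv:2104.00752.
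\bibitem{bkm} D.~J.~Broadhurst, A.~L.~Kataev and C.~J.~Maxwell, Nucl. Phys. B
 {\bf592}, 247 (2001).
\bibitem{jm} M.~Jamin and R.~Miravitllas, arXiv:1606.06166.
\bibitem{bro} D.~J.~Broadhurst, Nucl. Phys. B {\bf85}, 189 (1975).
\bibitem{bck} P.~A.~Baikov, K.~G.~Chetyrkin and J.~H.~K\"uhn, hep-ph/0511063.
\bibitem{ck} K.~G.~Chetyrkin and A.~Khodjamirian, hep-ph/0512295.
\bibitem{byz} L.~S.~Brown, L.~G.~Yaffe and C.~Zhai, Phys. Rev. D {\bf46}, 4712
 (1992); D.~Boito, M.~Jamin and R.~Miravitllas, Phys. Rev. Lett. {\bf117},
 152001 (2016).
\bibitem{flag} Y.~Aoki {\it et al.} (FLAG), Phys. Rev. D {\bf113}, 014508
 (2026), arXiv:2411.04268.
\bibitem{ben} M.~Beneke, Phys. Rept. {\bf317}, 1 (1999).
\bibitem{norm} A.~Pineda, JHEP {\bf06}, 022 (2001); A.~H.~Hoang, A.~Jain,
 I.~Scimemi and I.~W.~Stewart, Phys. Rev. Lett. {\bf101}, 151602 (2008);
 J.~Komijani, JHEP {\bf08}, 062 (2017).
\bibitem{lee} T.~Lee, arXiv:1112.4433.
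\bibitem{bck2} P.~A.~Baikov, K.~G.~Chetyrkin and J.~H.~K\"uhn, Phys. Rev. Lett.
 {\bf95}, 012003 (2005); K.~G.~Chetyrkin and A.~Kwiatkowski, Z. Phys. C
 {\bf59}, 525 (1993).
\bibitem{hlmz} R.~J.~Hudspith, R.~Lewis, K.~Maltman and J.~Zanotti,
 arXiv:1702.01767, eqs.~(7) and (8).
\bibitem{sc} V.~P.~Spiridonov and K.~G.~Chetyrkin, Sov. J. Nucl. Phys. {\bf47},
 522 (1988).
\bibitem{pv} N.~Brambilla, J.~Komijani, A.~S.~Kronfeld and A.~Vairo, Phys. Rev.
 D {\bf97}, 034503 (2018); C.~Ayala, X.~Lobregat and A.~Pineda, Phys. Rev. D
 {\bf99}, 074019 (2019).
\bibitem{bt} M.~Beneke and H.~Takaura, arXiv:2309.10853, and references therein.
\bibitem{mk} K.~Maltman and J.~Kambor, Phys. Rev. D {\bf65}, 074013 (2002).
\bibitem{lrt} L.~Lellouch, E.~de~Rafael and J.~Taron, Phys. Lett. B {\bf414},
 195 (1997).
\bibitem{l8} R.~J.~Dowdall {\it et al.}, Phys. Rev. D {\bf88}, 074504 (2013), as
 quoted in Y.~Aoki {\it et al.} (FLAG), arXiv:2111.09849.
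\bibitem{egpr} G.~Ecker, J.~Gasser, A.~Pich and E.~de~Rafael, Nucl. Phys. B
 {\bf321}, 311 (1989).
\end{thebibliography}

\end{document}
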